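\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Classification and integrability of the hydrodynamic reductions of the kinetic equation for a soliton gas}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El, Kamchatnov, Pavlov and Zykov proved that the delta-function reductions of the kinetic equation for a soliton gas are integrable. We remove the ansatz and classify finite-component reductions near their generic points. For the uncondensed KdV gas of bounded density, with the exact logarithmic kernel, every $N$-component reduction consists of $N$ moving jumps of the occupation function on a frozen background. These reductions are strictly hyperbolic, semi-Hamiltonian, Egorov and genuinely nonlinear. For smooth symmetric kernels and measure-valued distributions, every strictly hyperbolic reduction is semi-Hamiltonian. If the data are analytic and the free velocity is nonconstant, every reduction is contained in one built from fixed atoms, moving jumps and moving atoms. We give the general solution of all these model systems. The existence of $N$-component reductions with $N$ arbitrary functions, which was expected to restrict the kernel, holds for every smooth symmetric kernel and for the KdV kernel.
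\end{abstract}

\section{Introduction and summary of results}

On large scales, a gas of elastically colliding solitons is described by its spectral distribution $f(\eta,x,t)$. Zakharov \cite{Z} found the evolution law for a rarefied gas. Its extension to finite density \cite{El,EK} is
\begin{equation}\label{kin}
f_t+(sf)_x=0,\qquad
s(\eta)=S(\eta)+\frac1\eta\int G(\eta,\mu)f(\mu)[s(\mu)-s(\eta)]\,d\mu ,
\end{equation}
where the kernel $G$ is symmetric. For the Korteweg--de Vries (KdV) equation,
\begin{equation}\label{kdv}
S(\eta)=4\eta^2,\qquad G(\eta,\mu)=\ln\left|\frac{\eta-\mu}{\eta+\mu}\right| .
\end{equation}

El, Kamchatnov, Pavlov and Zykov \cite{EKPZ} took for $f$ a sum of $N$ delta-functions at fixed points. This gives the `cold-gas' system
\begin{equation}\label{cold}
u^i_t+(v^iu^i)_x=0,\qquad v^i=S_i+\sum_{k\ne i}\epsilon_{ik}u^k(v^k-v^i),\qquad \epsilon_{ik}=\epsilon_{ki}.
\end{equation}
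Their main theorem says that (\ref{cold}) is linearly degenerate and integrable in the sense of Tsarev \cite{Ts} for every $N$. They also proposed to test (\ref{kin}) by the criterion of \cite{GT,FK}, which asks for $N$-component reductions depending on $N$ arbitrary functions of one variable. They expected this test to restrict $G$.

Several further families have been found since. Pavlov, Taranov and El \cite{PTE} let the delta-functions move and obtained systems with $2\times2$ Jordan blocks. Ferapontov and Pavlov \cite{FP} integrated these systems, and Vergallo and Ferapontov \cite{VF} studied their Hamiltonian structures. Equation (\ref{kin}) also appears in generalised hydrodynamics \cite{CDY,BCDF}. There Doyon, Dubail, Konik and Yoshimura \cite{DDKY} introduced the `zero-entropy' reductions, in which the occupation function jumps between $0$ and $1$. Congy, El, Roberti and Tovbis \cite{CERT} showed that KdV soliton condensates obey the Whitham equations. They asked how the genuine nonlinearity of these equations \cite{Lev} is to be reconciled with the linear degeneracy of (\ref{cold}).

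For the full equation, implicit solution formulae were developed in \cite{Bul,DSY,HD}. Bulchandani \cite{Bul} noted the difficulty caused by the singularity in (\ref{kdv}). H\"ubner and Doyon \cite{HD} proved global solvability under a contraction condition.

Each of the reductions above starts from an ansatz. To our knowledge it has not been determined which reductions exist, or whether a reduction must be integrable. We answer these questions locally, for spectrum in a compact subinterval of $(0,\infty)$. The results are expressed through the occupation function $n$ defined in Section 2.

\begin{itemize}
\item For the uncondensed KdV gas with bounded $f$, \emph{every} $N$-component reduction has, near a generic point, the form
\[
n=n_*(\eta)+\sum_{i=1}^N g_i(\eta)\,\theta(a_i-\eta),\qquad \partial_ta_i+s(a_i)\,\partial_xa_i=0 .
\]
Here $\theta$ is the Heaviside function, and $n_*$, $g_i$ do not depend on $x,t$. All these systems are strictly hyperbolic, semi-Hamiltonian, Egorov and genuinely nonlinear (Theorem 3.1).

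\item For a smooth kernel, with $f$ allowed to be a measure, every strictly hyperbolic reduction is semi-Hamiltonian. Under a condition which is automatic for analytic $G$ and nonconstant analytic $S$, every reduction lies in one made of fixed atoms, moving jumps and moving atoms (Theorem 3.2).

\item All smooth symmetric kernels, and the KdV kernel, admit $N$-component reductions with $N$ arbitrary functions (Corollary 3.1). Thus the restriction anticipated in \cite{EKPZ} does not arise.

\item One formula gives the general solution of all the model systems (Theorem 8.1). It covers the systems integrated in \cite{EKPZ} and \cite{FP}, their mixtures, and the systems with jumps.
\end{itemize}

Section 2 collects the properties of the occupation function, and Section 3 states the main theorems. In Section 4 we show that the transport velocity of a KdV gas increases with $\eta$. Section 5 treats the model reductions. The classification is proved in Section 6 for smooth kernels and in Section 7 for KdV. Section 8 gives the general solution, and Section 9 describes what remains open.

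\section{The occupation function: account of properties}

Fix a compact interval $I\subset(0,\infty)$ containing the spectrum. Put $u=\eta f$ and $\epsilon(\eta,\mu)=G(\eta,\mu)/(\eta\mu)$. For a measure $\nu$ on $I$ write
\[
\la\nu,\phi\ra=\int_I\phi\,d\nu,\qquad (\epsilon\nu)(\eta)=\la\nu,\epsilon(\eta,\cdot)\ra .
\]
Equation (\ref{kin}) becomes
\begin{equation}\label{kinu}
u_t+(su)_x=0,\qquad \rho s=S+\epsilon(su),\qquad \rho:=1+\epsilon u .
\end{equation}
We consider two settings.

\emph{Smooth case:} $S$ and $\epsilon$ are $C^\infty$, $\epsilon$ is symmetric, and $u$ is a finite real measure on $I$.

\emph{KdV case:} $S$ and $G$ are given by (\ref{kdv}), and $u\in L^\infty(I)$.

We call $u$ a \emph{state} if $\rho>0$ on $I$ and the equation for $s$ has a unique continuous solution. The proofs do not use the sign of $u$. In the KdV case, $\rho>0$ means that the gas is nowhere condensed. For $f\ge0$ unique solvability then follows from the positive definiteness of the Green kernel $-G$.

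The \emph{occupation function} of a state is $n=u/\rho$; in the smooth case it is a measure. It is known to diagonalise (\ref{kinu}) \cite{CDY,BCDF,CERT}. With $w=\rho s$ we have
\[
\rho=1+\epsilon(n\rho),\qquad w=S+\epsilon(nw).
\]
The operator $\epsilon n:\phi\mapsto\epsilon(n\phi)$ is compact on $C(I)$, so unique solvability means that $1-\epsilon n$ is invertible. Define
\[
\hat\phi=(1-\epsilon n)^{-1}\phi,\qquad \beta=(1-\epsilon n)^{-1}\epsilon .
\]
Then $\rho=\hat1$ and $w=\hat S$. Conversely, any $n$ for which $1-\epsilon n$ is invertible and $\hat1>0$ determines a state $u=n\hat1$.

The operator $\beta$ has a symmetric kernel $\beta(\eta,\mu)$, which is smooth in the smooth case. In the KdV case the map $\eta\mapsto\epsilon(\eta,\cdot)$ is continuous into $L^2(I)$. Hence $\beta-\epsilon=(1-\epsilon n)^{-1}\epsilon n\epsilon$ has a continuous kernel.

We need a finite-difference form of the usual dressing identities.

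\medskip
\textbf{Lemma 2.1.} \textit{For a measure $\nu$ (a bounded function in the KdV case) and $\phi\in C(I)$,}
\begin{equation}\label{dual}
\la\nu,\phi\ra=\la\nu-n\,\epsilon\nu,\hat\phi\ra .
\end{equation}
\textit{If a tilde marks a second state, and $\hat\phi$ refers to the first, then}
\begin{gather}
\la\tilde u-u,\phi\ra=\la\tilde n-n,\tilde\rho\hat\phi\ra,\qquad
\la\tilde s\tilde u-su,\phi\ra=\la\tilde n-n,\tilde w\hat\phi\ra,\label{diff}\\
\tilde\rho-\rho=\beta[(\tilde n-n)\tilde\rho],\quad
\tilde w-w=\beta[(\tilde n-n)\tilde w],\quad
\tilde\beta-\beta=\beta(\tilde n-n)\tilde\beta .\label{res}
\end{gather}

\textbf{Proof.} For (\ref{dual}), insert $\phi=\hat\phi-\epsilon(n\hat\phi)$ and use the symmetry of $\epsilon$. For (\ref{diff}), take $\nu=\tilde u-u$ and $\nu=\tilde s\tilde u-su$, for which $\epsilon\nu$ equals $\tilde\rho-\rho$ and $\tilde w-w$ respectively. Formulae (\ref{res}) are the resolvent identity. \done

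We also fix some terminology. A diagonal system $r^i_t+v^ir^i_x=0$ with distinct velocities is \emph{semi-Hamiltonian} if there are, locally, functions $H_i>0$ with
\begin{equation}\label{lame}
\partial_kv^i=(v^k-v^i)\,\partial_k\ln H_i,\qquad k\ne i .
\end{equation}
This is Tsarev's integrability condition \cite{Ts}. The system is \emph{Egorov} if, in addition, $\sum\gamma_i(r^i)H_i^2\,dr^i$ is exact for some nonvanishing functions $\gamma_i$. It is \emph{linearly degenerate} if all $\partial_iv^i$ vanish identically, and \emph{genuinely nonlinear} if none of them vanishes anywhere.

\section{Hydrodynamic reductions}

\textbf{Definition 3.1.} \textit{An $N$-component reduction is a family of states $u(r)$, with $r$ in an open set $M\subset\mathbb R^N$, together with a real $N\times N$ matrix $A(r)$, such that the following conditions hold.}
\begin{enumerate}
\item[(i)] \textit{$A$ and the moments $\la u,\phi\ra$, $\la su,\phi\ra$, $\phi\in C^\infty(I)$, are $C^\infty$ in the smooth case. In the KdV case they are $C^1$, and $u$, $su$ are locally bounded in $L^\infty(I)$.}
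\item[(ii)] \textit{The differentials $d\la u,\phi\ra$ span the cotangent space at each point of $M$.}
\item[(iii)] \textit{$d\la su,\phi\ra=d\la u,\phi\ra\circ A$ for all $\phi\in C^\infty(I)$.}
\end{enumerate}

Condition (ii) excludes redundant field variables. By (ii) and (iii), $u(r(x,t))$ solves (\ref{kinu}), weakly in $\eta$, exactly when $r_t+A(r)r_x=0$. We assume neither hyperbolicity nor the existence of Riemann invariants.

In the smooth case, (i) and the Banach--Steinhaus theorem make $\rho,w,s$ jointly smooth in $(\eta,r)$, and $n$ is a smooth family of distributions. In the KdV case $u$ and $su$ are weakly continuous in $L^2(I)$. Therefore $\rho,w,s$ are jointly continuous, and $n$ is weakly continuous and locally bounded.

\medskip
\textbf{Definition 3.2.} \textit{A standard family consists of the states with}
\begin{equation}\label{std}
n=n_*+\sum_{i=1}^m\big[c_i\,\delta_{a_i}+g_i(\eta)\,\theta(a_i-\eta)\big].
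\end{equation}
\textit{Here $\delta_a=\delta(\eta-a)$, the points $a_i\in I$ are distinct, and $n_*$, $g_i$ are fixed. Each component is of one of three types:}
\begin{itemize}
\item \textit{a fixed atom: $a_i$ is constant, $g_i=0$, and the field variable is $c_i$;}
\item \textit{a jump: $c_i=0$, $g_i(a_i)\neq0$, and the field variable is $a_i$;}
\item \textit{a moving atom: $c_i\ne0$, $g_i$ is arbitrary, and the field variables are $a_i,c_i$.}
\end{itemize}
\textit{Variable points $a_i$ lie in the interior of $I$. In the smooth case $n_*$ is a measure and $g_i\in C^\infty(I)$. In the KdV case only jumps are allowed, $n_*\in L^\infty(I)$ and $g_i\in C(I)$.}

\medskip
In a standard family let $r^i=c_i$ for a fixed atom and $r^i=a_i$ otherwise. Put $v^i=s(a_i)$ and $s'=\partial s/\partial\eta$. The equations of motion will be
\begin{equation}\label{eqs}
\begin{aligned}
&\partial_tr^i+v^i\partial_xr^i=0&&\text{for every component},\\
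&\partial_tc_i+v^i\partial_xc_i+c_is'(a_i)\,\partial_xa_i=0&&\text{for every moving atom}.
\end{aligned}
\end{equation}
Our main results are the following.

\medskip
\textbf{Theorem 3.1} (KdV case).

(a) \textit{Every standard family is a reduction, with equations (\ref{eqs}). It is semi-Hamiltonian and Egorov. For $a_1<\dots<a_N$,}
\[
v^1<\dots<v^N,\qquad \frac{\partial v^i}{\partial a_i}=s'(a_i)>0 .
\]

(b) \textit{Every reduction is standard near each point of an open dense subset of $M$, up to a $C^1$ change of the field variables.}

\medskip
\textbf{Theorem 3.2} (smooth case).

(a) \textit{Every standard family is a reduction, with equations (\ref{eqs}). If it has no moving atoms, it is semi-Hamiltonian and Egorov wherever its velocities are distinct.}

(b) \textit{Every strictly hyperbolic reduction has local Riemann invariants and is semi-Hamiltonian.}

(c) \textit{Suppose that at each $(\eta,r)\in I\times M$ some derivative $\partial_\eta^ks$, $k\ge1$, is nonzero. Then, near each point of an open dense subset of $M$, the reduction is an invariant submanifold of a standard one.}

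(d) \textit{If $s'\ne0$ on $I\times M$, this submanifold is open, so the reduction is itself standard near these points.}

\medskip
The hypothesis of (c) holds for every reduction if $S,\epsilon$ are real analytic and $S$ is not constant. Indeed, $s=w/\rho$ is then analytic in $\eta$, and a constant $s$ would give $S=s$ in (\ref{kin}). The hypothesis of (d) holds, for example, if $S'\ne0$ and $u$ has small total variation.

\medskip
\textbf{Corollary 3.1.} \textit{In the KdV case, and in the smooth case with any symmetric kernel and nonconstant $S$, there are for every $N$ semi-Hamiltonian $N$-component reductions depending on $N$ arbitrary functions of one variable.}

\textbf{Proof.} Take $n_*=0$ and $N$ jumps with small nonvanishing $g_i$, near points where the values $S(a_i)$ are distinct. These are states, and their velocities are distinct. Apply part (a) of the theorems. The functions $g_i$ cannot be removed by a change of variables: the family determines the points $a_i$, and $\partial n/\partial a_i=g_i(a_i)\delta_{a_i}$. \done

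\textbf{Remark.} For $n_*=0$, fixed atoms give (\ref{cold}), and moving atoms with $g_i=0$ give the systems of \cite{PTE,FP}. Jumps between zero and a fixed constant give the reductions of \cite{DDKY}. Atoms are not states in the KdV case, because $\epsilon(\eta,\eta)$ is infinite. In \cite{EKPZ} this self-interaction is dropped, which amounts to using a smooth kernel with the same values $\epsilon_{ik}$, $i\ne k$.

\section{Monotonicity of the transport velocity in a KdV gas}

Monotonicity of $s$ was obtained in \cite{DYC} under a sign condition on the derivative of the kernel, which (\ref{kdv}) violates. For the Whitham velocities the corresponding result is due to Levermore \cite{Lev}. Our proof uses a stream function, a standard device for elliptic equations in the plane.

\medskip
\textbf{Lemma 4.1.} \textit{For every state in the KdV case, $s\in C^1(I)$ and $s'>0$. If $u$ and $su$ depend weakly continuously on $r$ and are locally bounded, then $s'$ is continuous in $(\eta,r)$.}

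\textbf{Proof.} \emph{Extension to the plane.} For $z=\eta+i\zeta$ put $G(z,\mu)=\ln|(z-\mu)/(z+\mu)|$ and
\[
p=\re z+\int_IG(z,\mu)f(\mu)\,d\mu,\qquad q=4\re z^3+\int_IG(z,\mu)s(\mu)f(\mu)\,d\mu .
\]
These functions are continuous, odd in $\eta$, even in $\zeta$, and harmonic off $I\cup(-I)$. Since $f$ is bounded, their gradients are locally $O(1+|\ln|\zeta||)$. In particular they are locally H\"older with exponent $3/4$.

On $I$ we have $p=\eta\rho>0$ and $q=ps$. Also $p=0$ on the imaginary axis, and $p-\eta\to0$ at infinity. The minimum principle gives $p>0$ for $\eta>0$. Thus $s=q/p$ extends $s$ to this half-plane as a locally H\"older function. Off the real axis,
\begin{equation}\label{grad}
p\,\nabla s=4\nabla\re z^3-s\,\nabla\re z+\int_I\nabla_zG(z,\mu)\,[s(\mu)-s(z)]f(\mu)\,d\mu .
\end{equation}
The factor multiplying $f$ is $O(|\eta-\mu|^{-1/4})$, so it depends continuously on $z$ as an element of $L^2(I)$. Hence $s$ is $C^1$ in the half-plane and (\ref{grad}) holds there. In a family of states the H\"older bound is locally uniform in $r$, and $s$ is jointly continuous. The same argument then gives the last assertion of the lemma.

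\emph{The stream function.} The field $p^2\nabla s=p\nabla q-q\nabla p$ is continuous on the closed quadrant $\eta,\zeta\ge0$ and divergence-free inside it. It vanishes for $\eta=0$. Its normal component vanishes for $\zeta=0$, because $s$ is even in $\zeta$. So there is a $C^1$ function $\Psi$ on the closed quadrant, equal to zero on both axes, with
\[
\Psi_\zeta=p^2s_\eta,\qquad\Psi_\eta=-p^2s_\zeta .
\]
Inside the quadrant $\dv(p^{-2}\nabla\Psi)=0$, that is,
\[
\mathcal L\Psi:=\Delta\Psi-2p^{-1}\nabla p\cdot\nabla\Psi=0 .
\]

We have $G=-\operatorname{artanh}[2\eta\mu/(|z|^2+\mu^2)]$. Hence $G/\eta=O(|z|^{-2})$ and $\nabla(G/\eta)=O(|z|^{-3})$ at infinity. Dividing $p$ and $q$ by $\eta$, we obtain
\[
\nabla s=(8\eta,-24\zeta)+O(|z|^{-1}).
\]
Consider a large square $[0,L]^2$. On its side $\eta=L$ we have $\Psi_\zeta>0$. On its side $\zeta=L$ we have $\Psi_\eta>0$ for $\eta>0$. So $\Psi$ is nonnegative and not identically zero on the boundary. By the strong maximum principle, $\Psi>0$ inside the square.

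\emph{The derivative on the real axis.} The coefficients of $\mathcal L$ may be unbounded near $I$, so we use a barrier. Fix $\eta_0\in I$. On the rectangle $|\eta-\eta_0|<\eta_0/2$, $0<\zeta<\delta$, let
\[
b=\zeta+\zeta^{3/2}-(\eta-\eta_0)^2 .
\]
For small $\delta$ we have $\mathcal Lb=\frac34\zeta^{-1/2}+O(|\ln\zeta|)>0$, and $b\le0$ on the bottom and lateral sides. On the top side $\Psi$ has a positive minimum. Thus $\Psi-\kappa b\ge0$ on the boundary for some $\kappa>0$. Since $\mathcal L(\Psi-\kappa b)<0$, this function has no interior minimum, and $\Psi\ge\kappa b$ throughout. Therefore $p^2s'=\Psi_\zeta\ge\kappa$ at $(\eta_0,0)$. \done

\section{Standard reductions: explicit formulae}

In this section we prove part (a) of both theorems.

\medskip
\textbf{Lemma 5.1.} \textit{In the smooth case, let (i) hold. Then (ii) holds if and only if $dn$ is injective at every point, and (iii) holds if and only if}
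\begin{equation}\label{mult}
s\,dn(X)=dn(AX)\quad\textit{for every tangent vector }X .
\end{equation}

\textbf{Proof.} Differentiating (\ref{diff}) gives
\begin{equation}\label{dmom}
d\la u,\phi\ra=\la dn,\rho\hat\phi\ra,\qquad d\la su,\phi\ra=\la dn,s\rho\hat\phi\ra .
\end{equation}
The map $\phi\mapsto\rho\hat\phi$ is a bijection of $C^\infty(I)$, and both assertions follow. \done

For the family (\ref{std}),
\begin{equation}\label{dn}
\la dn,\phi\ra=\sum_i\big[(dc_i+g_i(a_i)\,da_i)\,\phi(a_i)+c_i\phi'(a_i)\,da_i\big].
\end{equation}

In the smooth case, for each $k$, $\epsilon n$ is a $C^k$ function of the field variables with values in the compact operators on $C^{k+1}(I)$. The null space of $1-\epsilon n$ consists of smooth functions, so invertibility does not depend on $k$. Hence the states form an open set and (i) holds. By (\ref{dn}), $dn$ is injective. Replacing $\phi$ by $s\phi$ in (\ref{dn}) has the same effect as the substitution
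\[
da_i\mapsto v^ida_i,\qquad dc_i\mapsto v^idc_i+c_is'(a_i)\,da_i .
\]
This is (\ref{mult}) with the matrix of (\ref{eqs}).

In the KdV case $n$ is norm continuous in $L^2(I)$. So $\epsilon n$ is norm continuous on $C(I)$, the states form an open set, and $\rho,w,\hat\phi,\beta-\epsilon$ depend continuously on the $a_i$. Formula (\ref{diff}) then gives the continuous derivatives
\[
\partial_i\la u,\phi\ra=g_i(a_i)\rho(a_i)\hat\phi(a_i),\qquad
\partial_i\la su,\phi\ra=v^i\,\partial_i\la u,\phi\ra .
\]
This is (iii) with $A=\operatorname{diag}(v^i)$. Condition (ii) follows because the functions $\hat\phi$ are dense in $C(I)$. The formulae below show that $A$ is $C^1$.

Now take, in either case, a standard family without moving atoms. Put $\gamma_i=1$ for a fixed atom and $\gamma_i=g_i(a_i)$ for a jump, so that $\partial_in=\gamma_i\delta_{a_i}$. Let $H_i=\rho(a_i)$ and $\beta_{ik}=\beta(a_i,a_k)$. For distinct $i,j,k$, formulae (\ref{res}) give
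\begin{equation}\label{darb}
\partial_kH_i=\gamma_k\beta_{ik}H_k,\qquad
\partial_k(v^iH_i)=\gamma_k\beta_{ik}v^kH_k,\qquad
\partial_j\beta_{ik}=\gamma_j\beta_{ij}\beta_{jk}.
\end{equation}
For atoms this is the calculation of \cite{EKPZ,Bul}. The first two relations imply (\ref{lame}). Moreover $\partial_i\la u,1\ra=\gamma_iH_i^2$, which is the Egorov property.

It remains to show that
\begin{equation}\label{self}
\partial_iv^i=0\ \text{ for a fixed atom},\qquad \partial_iv^i=s'(a_i)\ \text{ for a jump}.
\end{equation}
For a fixed atom the first two relations in (\ref{darb}) hold also for $k=i$, which gives the claim. For a jump, let a tilde mark the state with $a_i$ replaced by $a_i+\tau$. Put $h=w-v^i\rho$ and $\tilde h=\tilde w-v^i\tilde\rho$, with the same number $v^i$. By (\ref{res}) with the two states interchanged,
\[
\tilde h(\eta)-h(\eta)=\int_{a_i}^{a_i+\tau}\tilde\beta(\eta,\mu)g_i(\mu)h(\mu)\,d\mu .
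\]
This is $o(\tau)$ uniformly in $\eta$, since $h=\rho(s-s(a_i))=O(\tau)$ on the interval and $\tilde\beta(\eta,\cdot)$ is bounded in $L^2$. At $\eta=a_i+\tau$ we get
\[
\tilde\rho(\eta)(\tilde v^i-v^i)=\rho(\eta)[s(a_i+\tau)-s(a_i)]+o(\tau),
\]
which proves (\ref{self}). With Lemma 4.1, this completes the proof of Theorems 3.1(a) and 3.2(a).

\medskip
\textbf{Example.} For hard rods of length $\ell$ we have $S=\eta$ and $\epsilon=-\ell$. Then $s(\eta)=\eta+\ell\int(\eta-\mu)\,n(d\mu)$, and $s'=1/\rho>0$. Thus Theorem 3.2(d) applies to every reduction. For $N$ jumps and $n_*=0$ the velocities are
\[
v^i=a_i+\ell\sum_{k=1}^N\int_{\min I}^{a_k}(a_i-\mu)g_k(\mu)\,d\mu .
\]

\section{Classification for smooth kernels}

\textbf{Proof of Theorem 3.2(b).} Let $X_i$ be local eigenvector fields of $A$, with distinct eigenvalues $\lambda_i$. By Lemma 5.1, the distribution $dn(X_i)$ is nonzero and is supported in $\{\eta:s(\eta;r)=\lambda_i(r)\}$. At a given point $r_0$ these compact sets have disjoint neighbourhoods $O_i$, and they stay in $O_i$ for nearby $r$. Choose $\phi_i$ supported in $O_i$ with $\la dn(X_i),\phi_i\ra\ne0$ at $r_0$, and put $R^i=\la n,\phi_i\ra$. Near $r_0$ we have $X_iR^i\ne0$, and $X_kR^i=0$ for $k\ne i$. So the $R^i$ are Riemann invariants.

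By (ii) and (iii), the system has $N$ conservation laws with functionally independent densities. A strictly hyperbolic diagonal system with this property is semi-Hamiltonian, by a theorem of S\'evennec \cite{Sev}. \done

\textbf{Proof of Theorem 3.2(c).} \emph{The support of $dn$.} By (\ref{mult}) and the Cayley--Hamilton theorem, multiplication by $\det(s(\eta)-A)$ annihilates every $dn(X)$. By hypothesis this function of $\eta$ has finitely many zeros, each of finite order. It is therefore a nonvanishing smooth function times a polynomial with all its roots in $I$. Let $\pi(\eta;r)$ be the monic polynomial of least degree $D(r)$ which annihilates $dn$ at $r$. Its roots lie in $I$, and they are exactly the points of the support of $dn$.

The inequality $D(r)\le k$ means that $dn,\eta\,dn,\dots,\eta^kdn$ are linearly dependent at $r$. This is a closed condition, so $D$ is lower semicontinuous. By Baire's theorem $D$ is locally bounded on an open dense set. Being integer-valued, it is locally constant on a smaller open dense set. There the coefficients of $\pi$ are the unique solution of a consistent linear system with smooth coefficients, so they are smooth.

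After removing a further closed nowhere dense set, the number of distinct roots is locally constant. The roots $a_1(r),\dots,a_m(r)$ then have constant multiplicities. They are smooth, since a root of multiplicity $k$ is a simple root of $\partial_\eta^{k-1}\pi$. We may also assume that each $a_i$ is either locally constant or has $da_i\ne0$.

Fix $r_0$ in the remaining set. Choose smooth cut-off functions $\chi_i$ with disjoint supports, with $\chi_i=1$ near $a_i(r_0)$. Put $\nu_i=\chi_i\,(n-n(r_0))$. Near $r_0$ we have $n=n(r_0)+\sum\nu_i$, and $d\nu_i$ is nonzero and supported at $a_i(r)$.

\emph{A constant root.} If $a_i$ is constant, $\nu_i$ is a measure supported at $a_i$. Thus $\nu_i=c_i(r)\delta_{a_i}$ with $dc_i\ne0$. This is a fixed atom.

\emph{A moving root.} If $da_i\neq0$, take coordinates $(a,b)$ on a box around $r_0=(a^0,0)$, with $a=a_i$ and $b\in\mathbb R^{N-1}$. Then
\[
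\partial_a\la\nu_i(a,0),\phi\ra=\sum_j\alpha_j(a)\phi^{(j)}(a),
\]
a finite sum with smooth coefficients. Integration by parts gives smooth functions $g_i,\kappa_j$ with
\[
\la\nu_i(a,0),\phi\ra=\int_{a^0}^ag_i\phi\,d\eta+\sum_j\Big[\kappa_j\phi^{(j)}\Big]_{a^0}^a .
\]
Since $\nu_i$ is a measure, $\kappa_j=0$ for $j\ge1$. Next, $\nu_i(a,b)-\nu_i(a,0)$ is a measure supported at $a$, so it is a smooth multiple of $\delta_a$. After shrinking the box and extending $g_i$ smoothly to $I$, we obtain
\[
\nu_i=c_i(r)\delta_{a_i}+g_i(\eta)\theta(a_i-\eta)+\text{a fixed measure}.
\]
On an open dense part of the box, $c_i$ is either nonzero or locally identically zero. In the first case we have a moving atom. In the second we have a jump, because $d\nu_i\ne0$ forces $g_i(a_i)\ne0$.

We have constructed a smooth map $F$ into a standard family which preserves $n$. It is an immersion, because $dn$ is injective. By (\ref{mult}), both $A$ and the standard matrix $A^{\rm st}$ act on $dn$ as multiplication by $s$. Hence $dF\circ A=A^{\rm st}\circ dF$, so the image of $F$ is invariant. \done

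\textbf{Proof of Theorem 3.2(d).} Now $s$ is injective in $\eta$, so the blocks of $A^{\rm st}$ have distinct eigenvalues $v^i$. The invariant subspace $dF(T_rM)$ is therefore the direct sum of its projections to the blocks. By construction, the $i$th projection contains a vector on which $dr^i\ne0$. Such a vector spans a block of size one. It is cyclic for a block of size two, because $c_is'(a_i)\ne0$. Hence $dF$ is surjective. \done

The classification gives a converse to the main theorem of \cite{EKPZ}.

\medskip
\textbf{Corollary 6.1.} \textit{In the smooth case with $s'\ne0$, every strictly hyperbolic linearly degenerate reduction has the form (\ref{cold}) near a generic point, for suitable constants $S_i$, $\epsilon_{ik}$.}

\textbf{Proof.} The reduction is standard by Theorem 3.2(d). A moving atom would give a Jordan block, and a jump is excluded by (\ref{self}). So all components are fixed atoms. Take $n_*=n(r_0)$ as the background, and mark the quantities of this state by an asterisk. Put
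\[
u^i=c_i\rho(a_i)\rho_*(a_i),\qquad S_i=s_*(a_i),\qquad
\epsilon_{ik}=\frac{\beta_*(a_i,a_k)}{\rho_*(a_i)\rho_*(a_k)} .
\]
The $u^i$ are coordinates near $c=0$. By (\ref{res}),
\[
\frac{\rho(a_i)}{\rho_*(a_i)}=1+\sum_k\epsilon_{ik}u^k,\qquad
\frac{v^i\rho(a_i)}{\rho_*(a_i)}=S_i+\sum_k\epsilon_{ik}u^kv^k .
\]
These give the algebraic relations in (\ref{cold}). The conservation laws follow from (\ref{eqs}) and the identity $\rho_t+w_x=0$, obtained by applying $\epsilon$ to (\ref{kinu}). \done

\section{Classification for the KdV gas}

The argument of Section 6 does not apply here. The functions $\rho$ and $s$ are not smooth, so neither $dn$ nor $s\,dn$ is defined in advance. We first locate the variation of $n$ without differentiating it.

\medskip
\textbf{Lemma 7.1.} \textit{Suppose that $s(\eta_0;r_0)$ is not an eigenvalue of $A(r_0)$. Then there are a neighbourhood $J$ of $\eta_0$ in $I$ and a ball $B$ centred at $r_0$ such that $n(r)|_J$ does not depend on $r\in B$.}

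\textbf{Proof.} Since $n$ is weakly continuous in $L^2(I)$, it has a jointly measurable representative. For a vector field $Z\in H^1_0(B;\mathbb R^N)$ put
\[
L_\eta Z=w\dv Z-\rho\dv(AZ),
\]
where the derivatives are taken in $r$. Contract (iii) with $Z$ and integrate by parts. This gives $\int_BnL_\eta Z\,dr=0$ for almost every $\eta$. Apply $\epsilon$ to this identity. As $S$ and $1$ do not depend on $r$, we obtain $\int_BL_\eta Z\,dr=0$. Let $n^\circ$ be $n$ minus its mean over $B$. Using a countable dense set of fields, we conclude that for almost every $\eta$
\begin{equation}\label{orth}
\int_Bn^\circ L_\eta Z\,dr=0\quad\text{for all }Z\in H^1_0(B;\mathbb R^N).
\end{equation}

The matrix $C=\rho(s-A)$ is continuous, and $C_0=C(\eta_0,r_0)$ is invertible. With summation over repeated indices,
\[
L_\eta Z=C^j_i\,\partial_jZ^i-\rho\,(\partial_jA^j_i)Z^i .
\]
Take $Z=C_0^{-1}Y$. By the Poincar\'e inequality, in the norm of $L^2(B)$,
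\[
\|L_\eta Z-\dv Y\|\le\omega\|\nabla Y\|\qquad(\eta\in J),
\]
where $\omega\to0$ as $J$ and $B$ shrink.

Every function in $L^2(B)$ with zero mean is the divergence of some $Y\in H^1_0$ with $\|\nabla Y\|\le K\|\dv Y\|$; for balls, $K$ depends only on $N$ \cite[Theorem III.3.1]{Gal}. Choose $\dv Y=n^\circ$. Then (\ref{orth}) gives $\|n^\circ\|^2\le K\omega\|n^\circ\|^2$. Once $K\omega<1$, we have $n^\circ=0$ almost everywhere on $J\times B$. Weak continuity extends the conclusion to every $r\in B$. \done

\textbf{Lemma 7.2.} \textit{The open set $M_0$ on which $A$ has $N$ distinct real eigenvalues is dense in $M$.}

\textbf{Proof.} The number of distinct eigenvalues is locally constant on an open dense set. Take a small closed ball $B$ in this set. By (ii) we may assume that $r\mapsto u(r)$ is injective on $B$. The eigenvalues do not split on $B$, so the real ones remain real. Call them $\lambda_1,\dots,\lambda_m$, where $m\le N$. Let $a_i(r)$ be the point of $I$ at which $|s(\cdot;r)-\lambda_i(r)|$ is least. By Lemma 4.1 it is unique, and hence continuous in $r$.

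Let $\Gamma$ be a connected component of a fibre of the map $(a_1,\dots,a_m):B\to\mathbb R^m$. If $\eta_0$ differs from the values of the $a_i$ on $\Gamma$, Lemma 7.1 applies at every point of $\Gamma$. Since $\Gamma$ is compact and connected, the restriction of $n$ to some neighbourhood of $\eta_0$ is constant on $\Gamma$. Only finitely many $\eta_0$ are excluded, so $n$ is constant on $\Gamma$ as an element of $L^\infty(I)$. But $n$ determines $u$. Hence $\Gamma$ is a point.

If a compact metric space admits a continuous map to $\mathbb R^m$ with totally disconnected fibres, its dimension is at most $m$ \cite[Theorem VI 7]{HW}. Thus $N\le m$. \done

\textbf{Proof of Theorem 3.1(b).} We work locally in $M_0$. The eigenvalues $\lambda_i$ and the eigenvector fields $X_i$ are $C^1$ there. Define $a_i(r)$ as in Lemma 7.2.

\emph{Step 1: variation of $n$ along an eigenvector.} Let $r(\tau)$ be an integral curve of $X_i$. Write $\lambda=\lambda_i$, $a=a_i$, and put
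\[
F=(s-\lambda)u,\qquad h=(s-\lambda)\rho=S-\lambda+\epsilon F .
\]
Condition (iii), followed by an application of $\epsilon$, gives
\begin{equation}\label{ode}
F(\tau)=F(0)-\int_0^\tau\dot\lambda\,u\,d\sigma,\qquad
h(\tau)=h(0)-\int_0^\tau\dot\lambda\,\rho\,d\sigma .
\end{equation}
Use the first formula to choose a representative of $F$ which is Lipschitz in $\tau$ for almost every $\eta$. Since $F=nh$ and $u=n\rho$, we have $\dot Fh-F\dot h=0$ almost everywhere. Thus $n=F/h$ is constant in $\tau$ as long as $h(\eta,\tau)\ne0$.

If $h(\cdot,0)$ had no zero in $I$, then $n$ would be constant for small $\tau$, contrary to (ii). Hence $s(a_i)=\lambda_i$ throughout $M_0$. Also, $n(\tau)-n(0)$ is supported in the interval swept by $a$ between the parameter values $0$ and $\tau$.

Evaluate the second formula in (\ref{ode}) at $\eta=a(\tau)$, where $h(\tau)$ vanishes. By the continuity of $\rho$,
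\[
s(a(\tau);r(0))-s(a(0);r(0))=\dot\lambda(0)\tau+o(\tau).
\]
Lemma 4.1 now shows that $a_i$ has the continuous derivative
\begin{equation}\label{Xa}
X_ia_i=\frac{X_i\lambda_i}{s'(a_i)}
\end{equation}
along $X_i$. Since $n$ is locally bounded, it follows that
\begin{equation}\label{L1}
\|n(\tau)-n(0)\|_{L^1}\le\text{const}\cdot|\tau\,X_ia_i|+o(\tau).
\end{equation}

\emph{Step 2: the derivative of $n$.} The support of $n(\tau)-n(0)$ shrinks to $a_i$. So (\ref{diff}) and (\ref{L1}) give
\[
\la u(\tau)-u(0),\phi\ra=\rho(a_i)\hat\phi(a_i)\,\la n(\tau)-n(0),1\ra+o(\tau).
\]
The choice $\phi=1$ shows that $\tau^{-1}\la n(\tau)-n(0),1\ra$ converges to
\[
\kappa_i:=\frac{X_i\la u,1\ra}{\rho(a_i)^2},
\]
which is a continuous function of $r$. Therefore, for $\psi\in C(I)$ and $\phi\in C^\infty(I)$,
\begin{equation}\label{Xn}
X_i\la n,\psi\ra=\kappa_i\psi(a_i),\qquad X_i\la u,\phi\ra=\kappa_i\rho(a_i)\hat\phi(a_i).
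\end{equation}
Condition (ii) forces $\kappa_i\ne0$. Then (\ref{L1}) forces $X_ia_i\ne0$. In particular, $a_i$ lies in the interior of $I$.

\emph{Step 3: integration.} A continuous function with continuous derivatives along a $C^1$ frame is $C^1$, as one sees by composing the flows of the frame. So each $\la n,\psi\ra$ is $C^1$.

The points $a_i$ are distinct. Take cut-off functions $\chi_i$ as in Section 6 and put $R^i=\la n,\chi_i\ra$. By (\ref{Xn}), $X_kR^i=\kappa_i\delta_{ik}$. Hence the $R^i$ are local $C^1$ coordinates, and
\[
d\la n,\psi\ra=\sum_i\psi(a_i)\,dR^i .
\]
For $\psi=\eta\chi_i$ this says that $a_i\,dR^i$ is exact. So $a_i$ depends on $R^i$ alone. Its derivative $X_ia_i/\kappa_i$ is continuous by (\ref{Xa}), and it is nonzero by Step 2.

Thus the $a_i$ are $C^1$ coordinates, and $dR^i=g_i(a_i)\,da_i$ with $g_i$ continuous and nonvanishing. Integrating $dn=\sum g_i(a_i)\delta_{a_i}da_i$ gives (\ref{std}) with $N$ jumps. Finally, (ii) and (iii) determine $A$ uniquely, so it is the standard matrix in these coordinates. \done

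\section{General solution and commuting flows}

We use the height field and the free coordinate of generalised hydrodynamics \cite{DSY,HD}, denoted below by $U$ and $y$.

Fix a point of a standard reduction and mark its coordinates by a superscript $0$. Choose a function $P_i(r^i)$ for each component, and a further function $T_i(a_i)$ for each moving atom. This makes $N$ functions of one variable in all. They are smooth in the smooth case and continuous in the KdV case. Define a measure $Q(r)=\sum Q_i$ by
\[
\la Q_i,\phi\ra=
\begin{cases}
\displaystyle\phi(a_i)\int_{c_i^0}^{c_i}P_i(c)\,dc&\text{(fixed atom)},\\[3mm]
\displaystyle\int_{a_i^0}^{a_i}g_iP_i\,\phi\,d\eta&\text{(jump)},\\[3mm]
\displaystyle c_iP_i(a_i)\phi(a_i)+\int_{a_i^0}^{a_i}(g_iP_i+T_i)\,\phi\,d\eta&\text{(moving atom)}.
\end{cases}
\]
Put $y=x\rho-tw-\beta Q$. Equivalently, $y$ is the unique solution of
\begin{equation}\label{y}
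y=x-tS+\epsilon(ny-Q).
\end{equation}

\textbf{Theorem 8.1.} \textit{Every $C^1$ map $r(x,t)$ which satisfies the $N$ equations}
\begin{equation}\label{hod}
\begin{aligned}
&y(a_i)=P_i(r^i)&&\textit{for every component},\\
&c_i\,[y'(a_i)-P_i'(a_i)]=T_i(a_i)&&\textit{for every moving atom}
\end{aligned}
\end{equation}
\textit{solves (\ref{eqs}). Conversely, take a solution of (\ref{eqs}), smooth in the smooth case and $C^1$ in the KdV case, with all $\partial_xr^i\ne0$ at the origin. Near the origin it satisfies (\ref{hod}), with base point $r(0,0)$ and suitable $P_i,T_i$.}

\textbf{Proof.} Comparison with (\ref{dn}) shows that (\ref{hod}) implies
\begin{equation}\label{crit}
dQ=y\,dn ,
\end{equation}
where the differentials are taken in the field variables. Given a map satisfying (\ref{hod}), put $U=ny-Q$, so that $\epsilon U=y-x+tS$. Let a tilde mark values at $(x+\Delta x,t+\Delta t)$. Formula (\ref{dual}) gives $\la u,\phi\ra=\la n,\hat\phi\ra$ and $\la su,\phi\ra=\la nS,\hat\phi\ra$. Applied to $\nu=\tilde U-U$, it then gives
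\[
\la\tilde U-U,\phi\ra=\la u,\phi\ra\Delta x-\la su,\phi\ra\Delta t
+\la(\tilde n-n)\tilde y-(\tilde Q-Q),\hat\phi\ra .
\]
We have $\tilde y\to y$ in $C^1(I)$ in the smooth case, and in $C(I)$ in the KdV case. So by (\ref{crit}) the last term is $o(|\Delta x|+|\Delta t|)$. Hence $\la u,\phi\ra\,dx-\la su,\phi\ra\,dt$ is exact for every $\phi$. By (ii) and (iii), $r(x,t)$ solves (\ref{eqs}).

For the converse, define $U$ by $dU=u\,dx-su\,dt$ and $U(0,0)=0$. Put $y=x-tS+\epsilon U$ and $\bar Q=ny-U$. With differentials now taken in $(x,t)$,
\[
dy=\rho\,(dx-s\,dt),\qquad dU=n\,dy,\qquad d\bar Q=y\,dn .
\]
The level curves of $r^i$ are the characteristics $dx=v^idt$. The point $a_i$ is constant along each of them, and so is $y(a_i)$ by the first identity. Hence $y(a_i)=P_i(r^i)$ for a function $P_i$ of the required regularity, which vanishes at the base point.

For a moving atom, pair the last identity with a cut-off function $\chi_i$. By (\ref{dn}),
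\[
d\big(\la\bar Q,\chi_i\ra-c_iP_i(a_i)\big)=\big(g_iP_i+c_i[y'-P_i']\big)\big|_{\eta=a_i}\,da_i .
\]
The right-hand side is exact, so its coefficient depends on $a_i$ alone. This defines $T_i$.

The function $y$ now satisfies (\ref{hod}), so $dQ=y\,dn=d\bar Q$. Both $Q$ and $\bar Q$ vanish at the origin, and hence they are equal. Thus $y$ is the solution of (\ref{y}). \done

If there are no moving atoms, (\ref{hod}) takes Tsarev's form
\[
x-v^it=W^i(r),\qquad W^i=\frac{P_i(r^i)+(\beta Q)(a_i)}{H_i}.
\]
By (\ref{res}) and $\partial_kQ=\gamma_kP_k\delta_{a_k}$, we have $\partial_k(H_iW^i)=\gamma_k\beta_{ik}H_kW^k$ for $k\ne i$. Together with (\ref{darb}) this gives
\[
\partial_kW^i=(W^k-W^i)\,\partial_k\ln H_i .
\]
So the flows $r^i_\tau+W^ir^i_x=0$ commute with (\ref{eqs}) whenever the $W^i$ are $C^1$.

For fixed atoms with $n_*=0$ and $\epsilon(a_i,a_i)=0$, equations (\ref{y}) and (\ref{hod}) read
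\[
x-S(a_i)t=P_i(c_i)-\sum_{k\ne i}\epsilon(a_i,a_k)\Big(c_kP_k(c_k)-\int_{c_k^0}^{c_k}P_k\,dc\Big).
\]
This is the solution of (\ref{cold}) found in \cite{EKPZ}, where the Riemann invariants are taken to be $-1/c_i$.

\section{Outlook and Perspectives}

For smooth kernels, the integrability of (\ref{cold}) is shared by all strictly hyperbolic reductions. Its linear degeneracy is special: when $s'\ne0$, it singles out the fixed atoms among them.

Theorem 3.1 also bears on the question raised in \cite{CERT}. Genuine nonlinearity is not peculiar to condensates. Every reduction of the bounded uncondensed KdV gas has it at generic points, however dilute the gas. Breaking of a simple wave means here that the line of discontinuity $\eta=a_i(x,t)$ acquires a vertical tangent in the $(x,\eta)$-plane.

Our classification is local and concerns generic points. In Theorem 3.2(c) we have not listed the proper invariant submanifolds, which can occur when two velocities coincide or when $s'$ vanishes at a moving atom. In the KdV case we have excluded spectra reaching $\eta=0$, as well as condensed states, where $\rho$ vanishes and $f$ may be unbounded. A classification for partially condensed gases would have to contain both the systems of Theorem 3.1 and the Whitham equations. The case of complex spectrum, which arises for the focusing nonlinear Schr\"odinger equation, is also left open.

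\end{document}
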